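\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{Exactly five totally real fields have a universal form $x^2+y^2+z^2+aw^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sum of squares, or any classical quadratic form over $\Z$, can be made universal over a totally real number field by adding one term $aw^2$ only if the field is $\Q$, $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$, or the cubic field of discriminant $49$. Over each of these fields, three squares suffice.
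\end{abstract}

\maketitle

\section{Introduction}

In 1917, Ramanujan \cite{Ra} set out to list the diagonal quaternary forms that represent all positive integers. His list starts with $x^2+y^2+z^2+aw^2$ for $1\le a\le7$. Here the three squares miss only the integers $4^k(8m+7)$, and one more variable is enough to recover them.

The same construction can be tried over any totally real number field $K$. Write $\OO_K$ for its ring of integers and $\OO_K^+$ for the set of integers all of whose conjugates are positive. All quadratic forms in this paper have coefficients in $\OO_K$ and are positive definite at every real place. Such a form is \emph{universal} if its nonzero values on integral vectors exhaust $\OO_K^+$. It is \emph{classical} if its cross coefficients are divisible by $2$, and it is a \emph{$\Z$-form} if its coefficients lie in $\Z$. Siegel \cite{Si-sq} showed in 1945 that no sum of squares is universal unless $K=\Q$ or $\Q(\sqrt5)$. This leaves open how often a single additional variable repairs the failure.

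\begin{problem}\label{prob}
Determine the totally real number fields $K$ that have a universal form
\[
Q_0(x_1,\dots,x_n)+aw^2,
\]
where $Q_0$ is a sum of squares or, more generally, a classical $\Z$-form, and both $n$ and $a\in\OO_K^+$ are arbitrary.
\end{problem}

We abbreviate this form as $Q_0\perp\langle a\rangle$. Besides the form $x^2+y^2+z^2$ over $\Q(\sqrt5)$, due to Maa\ss{} \cite{Ma}, there are the examples
\begin{equation}\label{eq:CKR}
x^2+y^2+(2+\sqrt2)w^2\ \text{ over }\Q(\sqrt2),\qquad x^2+y^2+(2+\sqrt3)w^2\ \text{ over }\Q(\sqrt3)
\end{equation}
of Chan--Kim--Raghavan \cite{CKR}. As far as we know, even the finiteness of the set of fields in Problem \ref{prob} has not appeared in the literature. The closest results restrict either the rank or the degree:
\begin{itemize}
\item Kala--Kominers--Oller--Yatsyna \cite[Theorem 1.2]{KKOY} proved Kitaoka's Conjecture: universal classical ternary forms exist only over $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$. This answers Problem \ref{prob} for $n=2$.
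\item For $n\le6$, only finitely many real quadratic fields can occur, by Kim--Kim--Park \cite{KKP}.
\item The case $a\in\Z$ belongs to the lifting problem of Kala--Yatsyna \cite{KY21}, which asks for universal $\Z$-forms, classical or not. In degrees at most $5$, they exist only over $\Q$, $\Q(\sqrt5)$, and $\Q(\rho)$, where $\rho=2\cos(2\pi/7)$ \cite{KY21,KL,KY24}.
\item Over the cubic field $\Q(\rho)$, there is a nonclassical universal form in four variables \cite{KY21}, and Kr\'asensk\'y \cite{Kr} found a diagonal one in five variables.
\end{itemize}

We solve Problem \ref{prob} for all ranks and all degrees.

\begin{theorem}\label{thm:main}
For a totally real number field $K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Q_0\perp\langle a\rangle$ is universal over $K$ for some classical $\Z$-form $Q_0$ and some $a\in\OO_K^+$.
\item[(b)] $x^2+y^2+z^2+aw^2$ is universal over $K$ for some $a\in\OO_K^+$.
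\item[(c)] $K$ is one of $\Q$, $\Q(\sqrt5)$, $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\rho)$.
\end{enumerate}
Over the last three fields, the coefficient $a$ in \textup{(a)} is the square of a unit times $2+\sqrt2$, $2+\sqrt3$, and $1+\rho+\rho^2$, respectively.
\end{theorem}

Thus over all other totally real number fields, every universal diagonal form has at least two irrational coefficients. The cubic field enters through the following result.

\begin{theorem}\label{thm:cubic}
The form $x^2+y^2+z^2+(1+\rho+\rho^2)w^2$ is universal over $\Q(\rho)$.
\end{theorem}

Fields of odd degree have no universal ternary forms \cite[Lemma 3]{EK}, so the least rank of a universal classical or diagonal form over $\Q(\rho)$ is exactly $4$. We know of no earlier example of a universal classical quaternary form over a field of odd degree other than $\Q$.

\medskip

Our proof works with weighted traces $\sum_i\delta_i\sigma_i(\alpha)$, where the $\sigma_i$ are the embeddings of $K$ and the $\delta_i$ are positive real numbers. We call $\alpha\in\OO_K^+$ \emph{low} if one of its weighted traces is less than twice the minimum of that weighted trace on $\OO_K^+$. Section \ref{sec:low} sets up this notion. In Section \ref{sec:forms}, we will see that if $Q_0\perp\langle a\rangle$ is universal, then every low element is $x^2$ or $ax^2$. Representations of $2a$ and $3a$ will then leave two cases: either there is at most one low nonunit $\varpi$ up to units, or $2a$ is a square.

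The first case is the main one, and it is treated in Section \ref{sec:one}. As the weights vary, the element of least weighted trace changes from one square $u^2$ to another square $v^2$. Apart from a few degenerate situations, one of Siegel's elements $u^2\pm uv+v^2$ is then low, and so it is divisible by $\varpi$. Hence all units are sixth roots of unity modulo $\varpi$. Since the weights can be chosen so that $[K:\Q]$ squares are minimal at once, this will give $[K:\Q]\le3$. In Section \ref{sec:half}, we will settle the second case by combining the same variation of weights with a dyadic argument from \cite{KKOY}. Section \ref{sec:cubic} contains the proof of Theorem \ref{thm:cubic}.

\medskip

Theorem \ref{thm:main} does not determine all fields with a universal classical quaternary form; for instance, $\Q(\sqrt{13})$ has such forms \cite{Sa}. Our argument also does not apply to nonclassical $Q_0$.

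\section{Preliminaries}\label{sec:prelim}

We fix a totally real number field $K\subset\R$ of degree $d$, with embeddings $\sigma_1,\dots,\sigma_d$, norm $\N$, and trace $\Tr$, and we put $\nu(\alpha)=|\N(\alpha)|^{1/d}$. The relation $\alpha\succ\beta$ means that all conjugates of $\alpha-\beta$ are positive, and $\alpha\succeq\beta$ also allows $\alpha=\beta$. We shorten $\OO_K$ and $\OO_K^+$ to $\OO$ and $\OO^+$. The groups of units, totally positive units, and squares of units are $U$, $U^+$, and $U^2$. A prime ideal is \emph{dyadic} if it contains $2$, and $v_\fp$ is the normalized valuation at a prime ideal $\fp$. We write $\varphi=(1+\sqrt5)/2$.

An element of $\OO^+$ is \emph{decomposable} if it is a sum of two elements of $\OO^+$, and \emph{indecomposable} if it is not. We call a nonzero $x\in\OO$ \emph{good} if it has a totally positive associate. The sign vectors of units form a subgroup of index $|U^+/U^2|$ in $\{\pm1\}^d$. So if $U^+=U^2$, then all nonzero elements are good, and if $|U^+/U^2|=2$, then the product of two nonzero elements that are not good is good.

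Part (a) of the next lemma is standard (see \cite[3.1]{OM80} for the first inequality). Part (b) is a consequence of Siegel's theorem on traces \cite[Theorem III]{Si-tr}, recorded in \cite[Lemma 3.1]{KKOY}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $\alpha,\beta\in\OO^+$, then $\nu(\alpha+\beta)\ge\nu(\alpha)+\nu(\beta)$. Moreover, $\Tr(\alpha)>d$ unless $\alpha=1$.
\item[(b)] The only possible $\alpha\in\OO$ with $0\preceq\alpha\preceq3$ are $0$, $1$, $2$, $3$, and $\varphi^{\pm2}$.
\end{enumerate}
\end{lemma}

We will also need a supply of nonunits.

\begin{lemma}\label{lem:nonunit}
Let $c\in K$ be one of $\pm1$, $\pm\sqrt2$, $\pm\varphi$, $\pm\varphi^{-1}$, and let $y\in\OO\setminus\Q(c)$. Then $y^2+cy+1$ is a totally positive nonunit.
\end{lemma}

\begin{proof}
We have $c=\zeta+\zeta^{-1}$ for a root of unity $\zeta$ whose square has order $q\in\{3,4,5\}$. Every complex embedding sends the two factors of $y^2+cy+1=(y+\zeta)(y+\zeta^{-1})$ to nonreal complex conjugates, so the product is totally positive.

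Suppose that it is a unit. Then $\kappa=(y+\zeta)/(y+\zeta^{-1})$ is an algebraic integer with all conjugates on the unit circle, and hence a root of unity by Kronecker's theorem. Moreover,
\[
\kappa-1=\frac{\zeta-\zeta^{-1}}{y+\zeta^{-1}}
\]
is an associate of $\zeta^2-1$. Recall that for a root of unity $\xi\ne1$, the element $\xi-1$ is a unit unless the order of $\xi$ is a power of a prime $p$, and then $(\xi-1)^{[\Q(\xi):\Q]}$ is an associate of $p$. So $\kappa$ has order $q$, and $\kappa\in\Q(\zeta)$. The displayed equation now gives $y\in\Q(\zeta)\cap\R=\Q(c)$, a contradiction.
\end{proof}

\section{Weighted traces and low elements}\label{sec:low}

This section concerns only the set $\OO^+$. A \emph{weight} is a vector $\delta\in\R_{>0}^d$. For a weight $\delta$ and $x\in K$, we put
\[
t_\delta(x)=\sum_{i=1}^d\delta_i\sigma_i(x),\qquad\mu(\delta)=\min\{t_\delta(\alpha):\alpha\in\OO^+\}.
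\]
As $\delta$ runs over a compact set of weights, only finitely many $\alpha\in\OO^+$ ever satisfy $t_\delta(\alpha)\le t_\delta(1)$. So $\mu$ is locally the minimum of finitely many linear forms in $\delta$. We say that $\alpha\in\OO^+$ is \emph{$\delta$-minimal} if $t_\delta(\alpha)=\mu(\delta)$. The \emph{level} of $\alpha\in\OO^+$ is
\[
\ell(\alpha)=\inf_\delta\frac{t_\delta(\alpha)}{\mu(\delta)}\ge1,
\]
and $\alpha$ is \emph{low} if $\ell(\alpha)<2$.

\begin{lemma}\label{lem:level}
Let $\alpha,\beta\in\OO^+$. Then:
\begin{enumerate}
\item[(a)] $\ell(\alpha)\le\nu(\alpha)$. In particular, $\alpha$ is low if $\nu(\alpha)<2$.
\item[(b)] $\ell(2\alpha)=2\ell(\alpha)$ and $\ell(\alpha+\beta)\ge\ell(\alpha)+\ell(\beta)$. In particular, low elements are indecomposable.
\item[(c)] $\ell(\alpha\beta)\ge\ell(\alpha)\ell(\beta)$. In particular, the level is invariant under $U^+$, totally positive divisors of low elements are low, and $\alpha$ is low if $\ell(\alpha^2)<4$.
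\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\delta_i=1/\sigma_i(\alpha)$. Then $t_\delta(\alpha)=d$, while $t_\delta(\gamma)=\Tr(\gamma/\alpha)\ge d/\nu(\alpha)$ for all $\gamma\in\OO^+$ by the AM-GM inequality.

(b) This follows from the linearity of $t_\delta$.

(c) For $\gamma\in\OO^+$, write $\delta\gamma$ for the weight $(\delta_i\sigma_i(\gamma))_i$. As $\gamma\OO^+\subset\OO^+$, we have $\mu(\delta\gamma)\ge\mu(\delta)$. Hence $t_{\delta\beta}(\gamma)=t_{\delta\gamma}(\beta)\ge\ell(\beta)\mu(\delta)$ for every $\gamma\in\OO^+$, that is, $\mu(\delta\beta)\ge\ell(\beta)\mu(\delta)$. Therefore $t_\delta(\alpha\beta)=t_{\delta\beta}(\alpha)\ge\ell(\alpha)\ell(\beta)\mu(\delta)$.
\end{proof}

A \emph{vertex} is an element of $\OO^+$ that is the only $\delta$-minimal element for some $\delta$. Vertices have level $1$, and the midpoint of two distinct elements of $\OO^+$ is never a vertex. The set of vertices is stable under multiplication by $U^+$, and it contains $1$ by Lemma \ref{lem:basic}(a). So all totally positive units are vertices.

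For $\eps\in U^+$, let $C(\eps)$ be the convex cone of weights $\delta$ for which $\eps$ is $\delta$-minimal. We call $\eps$ a \emph{neighbor} if the set $W(\eps)=C(1)\cap C(\eps)$ spans a subspace of dimension $d-1$ of $\R^d$. Note that $1$ is not a neighbor. The next lemma is a form of familiar facts about Klein's sail and perfect unary forms (see, e.g., \cite{KM,Ya}).

\begin{lemma}\label{lem:sail}
Assume that every vertex is a unit. Then:
\begin{enumerate}
\item[(a)] The neighbors generate $U^+$.
\item[(b)] For some weight $\delta$, at least $d$ distinct elements of $U^+$ are $\delta$-minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct elements of $\OO^+$ give distinct linear forms in $\delta$, so the weights with a unique minimal element are dense. Hence the cones $C(\eps)$ form a locally finite cover of $\R_{>0}^d$ by relatively closed sets. Each of them has nonempty interior.

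(a) Let $\eps\in U^+$ and $\delta_0\in C(1)$. Consider the countably many intersections $C(\eps')\cap C(\eps'')$ that span a subspace of dimension at most $d-2$. Together with $\delta_0$, each of them spans a proper subspace of $\R^d$. Taking $\delta_0=(1,\dots,1)$, which lies in none of these intersections, and $\delta_1\in C(\eps)$ outside all these subspaces, we obtain a segment from $\delta_0$ to $\delta_1$ that avoids them. Finitely many cones cover this segment. So there is a chain $1=\eps_0,\eps_1,\dots,\eps_k=\eps$ of distinct units such that each $C(\eps_{j-1})\cap C(\eps_j)$ meets the segment, and therefore spans a hyperplane. Then each $\eps_j/\eps_{j-1}$ is a neighbor.

(b) The set $P=\{\delta\in C(1):\sum_i\delta_i=1\}$ is cut out of the open simplex by the inequalities $t_\delta(\eps)\ge1$ with $\eps\in U^+\setminus\{1\}$, of which only finitely many matter near any given point. For each $i$, Dirichlet's unit theorem provides $\eps\in U^+$ with $\sigma_j(\eps)\le1/2$ for all $j\ne i$, and then $\delta_i\sigma_i(\eps)\ge1/2$ on $P$. So $P$ is a compact convex subset of the open simplex. At an extreme point of $P$, at least $d-1$ of the inequalities are equalities.
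\end{proof}

If $\eps$ is a neighbor, $\delta\in W(\eps)$, and $t_\delta(y)<0$ for some $y\in\OO$, then $1+y+\eps$ is low as soon as it is totally positive. The following lemma describes what happens when no such $\delta$ exists for $y$ or for $-y$.

\begin{lemma}\label{lem:wall}
Let $\eps$ be a neighbor, and let $y\in\OO\setminus\{0\}$ satisfy $t_\delta(y)=0$ for all $\delta\in W(\eps)$. Then $\eps=1+my$ with $m\in\Q^\times$. If $m$ is a positive integer, then $1+jy$ is a low nonunit for every integer $j$ with $0<j<m$.
\end{lemma}

\begin{proof}
The nonzero linear forms $\delta\mapsto t_\delta(y)$ and $\delta\mapsto t_\delta(\eps-1)$ vanish on the same hyperplane. So all conjugates of $m=(\eps-1)/y$ are equal, and $m\in\Q^\times$. Let $m$ be a positive integer. For $0\le j\le m$, the element $1+jy$ is a convex combination of $1$ and $\eps$, so it lies in $\OO^+$ and has level $1$. For $0<j<m$, it is the midpoint of $1+(j-1)y$ and $1+(j+1)y$. Hence it is not a vertex, and so it is not a unit.
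\end{proof}

\section{Universal forms and low elements}\label{sec:forms}

In this section we will turn the universality of $Q_0\perp\langle a\rangle$ into information about low elements. We first show that at small level, a classical $\Z$-form represents nothing beyond sums of squares. The inequality in the proof is the usual one for minima of tensor products \cite[Chapter 7]{Ki}; tensor products were applied to the lifting problem in \cite{KY21}.

\begin{lemma}\label{lem:tensor}
If $\alpha\in\OO^+$ is represented by a classical $\Z$-form and $\ell(\alpha)\le3$, then $\alpha$ is a sum of squares of elements of $\OO$.
\end{lemma}

\begin{proof}
Let $\alpha=Q_0(v)$, and let $m_1,\dots,m_k$ be a basis of the $\Z$-module spanned by the coordinates of $v$. Then $\alpha=\sum_{i,j}A_{ij}m_im_j$ for a positive definite symmetric matrix $A\in\Z^{k\times k}$. Given a weight $\delta$, the matrix $T=(t_\delta(m_im_j))_{i,j}$ is positive definite, and its minimum on nonzero integer vectors is at least $\mu(\delta)$. Applying the AM-GM inequality to the eigenvalues of $AT$, we get
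\[
t_\delta(\alpha)=\operatorname{tr}(AT)\ge k(\det A\det T)^{1/k}\ge\frac k{\gamma_k}\,\mu(\delta),
\]
where $\gamma_k$ is Hermite's constant. So $k\le3\gamma_k$.

This excludes $k=6,7$, as $\gamma_6^6=64/3$ and $\gamma_7^7=64$ \cite{Bl35}. For $k\ge8$, we use Blichfeldt's bound $\gamma_k\le\frac2\pi\Gamma(2+k/2)^{2/k}$ \cite{Bl14}. The inequality $\Gamma'(x)/\Gamma(x)<\log x$ and the concavity of the logarithm give $\Gamma(2+s)^{1/s}\le2+s/2$ for $s>0$, and so $\gamma_k\le(k+8)/(2\pi)<k/3$. Thus $k\le5$. By the theorem of Mordell and Ko \cite{Ko}, a classical $\Z$-form of rank at most $5$ is a sum of squares of linear forms over $\Z$. Applying this to $A$ proves the lemma.
\end{proof}

We will use the following hypothesis:
\begin{itemize}
\item[\textbf{(U)}] $Q_0$ is a classical $\Z$-form, $a\in\OO^+$, and $Q_0\perp\langle a\rangle$ is universal over $K$.
\end{itemize}

\begin{lemma}\label{lem:classes}
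Assume \textup{(U)}. Then:
\begin{enumerate}
\item[(a)] Every low element is $x^2$ or $ax^2$ for some $x\in\OO$.
\item[(b)] If every low element is a square, then every low element lies in $U^2$.
\item[(c)] If some low element is not a square, then $a$ is low, is not a square, and is not represented by $Q_0$. If $a$ is a unit, then $|U^+/U^2|=2$. If not, then $U^+=U^2$ and every low element lies in $a^kU^2$ for some $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A low element $Q_0(v)+aw^2$ is indecomposable, so one of the two terms vanishes. If it equals $Q_0(v)$, then it is a sum of squares by Lemma \ref{lem:tensor}, and hence a single square.

(b), (c) A low nonsquare equals $ax^2$, so $a$ is a low nonsquare as well. By the proof of (a), it is not represented by $Q_0$. Totally positive units are low, so (a) gives the claims about $U^+/U^2$, and $U^+=U^2$ in the situation of (b).

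Now let $U^+=U^2$, and let $\alpha=a^jx^2$ be a low nonunit, where $j\in\{0,1\}$, and $j=0$ in the situation of (b). A totally positive associate of $x$ divides $\alpha$, so it is low, and $\nu(x)\le\nu(\alpha)^{1/2}<\nu(\alpha)$. The remaining claims follow by induction on the norm.
\end{proof}

The case in Lemma \ref{lem:classes}(c) is the essential one, and we give it a name:
\begin{itemize}
\item[\textbf{(V)}] (U) holds, and some low element is not a square.
\end{itemize}

\begin{lemma}\label{lem:23}
Assume \textup{(V)}. Then $K$ does not contain $\Q(\sqrt2,\sqrt3)$.
\end{lemma}

\begin{proof}
Suppose that it does. Then $2+\sqrt2$ and $3+\sqrt6$ are coprime totally positive nonunits. They are low, as the values of $\nu$ on them are $\sqrt2$ and $\sqrt3$. By Lemma \ref{lem:classes}(c), this forces $a$ to be a unit. So $|U^+/U^2|=2$, and every low element is an associate of a square.

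Let $g$ be a nonunit divisor of $2+\sqrt2$ with $\nu(g)$ least possible. If $g$ were good, it would be an associate of a low element, and so of a square, against the choice of $g$. Thus $g$ is not good, and $\nu(g)\le\sqrt2$.

Fix a prime ideal $\fp$ containing $3+\sqrt6$, and note that $g\notin\fp$. Among the elements $\alpha\in\OO^+\cap\fp$ with $\nu(\alpha)<2$, choose one for which $v_\fp(\alpha)$ is least. It is an associate of a square $x^2$, and one of $x$ and $gx$ has a totally positive associate $\alpha'$. Then $\nu(\alpha')<\sqrt2\cdot\sqrt2$ and $v_\fp(\alpha')=v_\fp(\alpha)/2$, a contradiction.
\end{proof}

Unless $2a$ is a square, we will arrive at the following hypothesis, which no longer mentions a quadratic form:
\begin{itemize}
\item[\textbf{(P)}] $U^+=U^2$, every vertex is a unit, and there is a nonunit $\varpi\in\OO^+$ such that every low element lies in $U^2\cup\varpi U^2$.
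\end{itemize}

\begin{proposition}\label{prop:reduction}
Assume \textup{(V)} and that $2a$ is not a square. Then \textup{(P)} holds with $\varpi=a$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:classes}(c) and \ref{lem:level}(c), it is enough to show that $a$ is not a vertex and that $a^2$ is not low. Both are clear if $\ell(a)>3/2$, so let $\ell(a)\le3/2$. We claim that $Q_0$ represents $2a$.

\emph{Case $\sqrt2\notin K$.} Write $2a=Q_0(v)+aw^2$. Then $0\preceq w^2\preceq2$, so $w^2\in\{0,1\}$ by Lemma \ref{lem:basic}(b). Since $Q_0$ does not represent $a$, we get $w=0$.

\emph{Case $\sqrt2\in K$.} Write $3a=Q_0(v)+aw^2$. By Lemmas \ref{lem:basic}(b) and \ref{lem:23}, we have $w^2\in\{0,1,2,\varphi^{\pm2}\}$. If $w^2\in\{2,\varphi^{\pm2}\}$, then $3-w^2\in U^2$, and $Q_0$ would represent $a$. Suppose that $w=0$. The values of $Q_0$ are squares modulo $2$, so $a$ is a square modulo $2$. By universality, squaring is then surjective on the finite ring $\OO/2\OO$. This is impossible, as it sends the nonzero class of $\sqrt2$ to $0$. Hence $w^2=1$, and $Q_0(v)=2a$.

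By the claim and Lemma \ref{lem:tensor}, $2a$ is a sum of squares. As it is not a square, we have $2a=x^2+s$ with $x\in\OO\setminus\{0\}$ and $s\in\OO^+$. Since $a\ne x^2$, the element $a$ is the midpoint of two distinct elements of $\OO^+$, so it is not a vertex. Finally,
\[
a^2=(a-x^2)^2+x^2s
\]
is decomposable, and so it is not low.
\end{proof}

\section{Fields with at most one low nonunit}\label{sec:one}

In this section we will find the fields that can satisfy (P). Under this hypothesis, Lemma \ref{lem:sail} applies, and every neighbor is $y^2$ for an irrational unit $y$.

\begin{lemma}\label{lem:neighbor}
Assume \textup{(P)}. Let $c\in K$ be one of $1$, $\sqrt2$, $\varphi$, $\varphi^{-1}$, and let $y^2$ be a neighbor with $y\notin\Q(c)$. Then one of $y^2\pm cy+1$ lies in $\varpi U^2$, or $y-y^{-1}\in\{\pm c,\pm2c\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonunit}, the elements $y^2\pm cy+1$ are totally positive nonunits. If $t_\delta(cy)\ne0$ for some $\delta\in W(y^2)$, then one of them is low, and so it lies in $\varpi U^2$.

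Otherwise, Lemma \ref{lem:wall} gives $y^2=1+mcy$ with $m\in\Q^\times$. As $mc=y-y^{-1}$ is integral, we have $m\in\Z$, and after changing the sign of $y$ we may take $m>0$. If $m\ge3$, then $1+cy$ and $1+2cy$ are low nonunits. So $\varpi$ divides both of them, and hence also $2(1+cy)-(1+2cy)=1$. This contradiction shows that $m\le2$.
\end{proof}

We first deal with the two quadratic subfields that the second alternative can produce. The device of comparing $y^2+by+1$ and $y^2+cy+1$ when $b-c$ is a unit comes from the proof of \cite[Proposition 5.4]{KKOY}.

\begin{lemma}\label{lem:subfields}
Assume \textup{(P)}, and let $F$ be $\Q(\sqrt2)$ or $\Q(\sqrt5)$. If $F\subset K$, then $K=F$.
\end{lemma}

\begin{proof}
Suppose that $F\subsetneq K$. Then $U^+$ has rank at least $3$, so Lemma \ref{lem:sail}(a) gives a neighbor $y^2$ with $y\notin F$.

\emph{Case $F=\Q(\sqrt2)$.} As $2+\sqrt2$ is a low nonunit, $\varpi$ divides $2$. All nonzero elements are good, so every $x\in\OO$ of odd norm with $\nu(x)<2$ is a unit. Considering $x=\sqrt3$ and $x=\sqrt2+\sqrt5$, for which $\nu(x)$ would be $\sqrt3$, we see that $\sqrt3,\sqrt5\notin K$. If $y-y^{-1}$ were $\pm1$, $\pm\sqrt2$, or $\pm2\sqrt2$, then $(y+y^{-1})^2$ would be $5$, $6$, or $12$, which is therefore impossible. If $y-y^{-1}=\pm2$, then $y\in F$. So by Lemma \ref{lem:neighbor}, $\varpi$ divides $y^2+by+1$ and $y^2+cy+1$ for some $b\in\{\pm1\}$ and $c\in\{\pm\sqrt2\}$. But their difference $(b-c)y$ is a unit.

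\emph{Case $F=\Q(\sqrt5)$.} By the first case, $\sqrt2\notin K$. As $y\notin F$, we get $y-y^{-1}\notin\{\pm1,\pm2\}$. Also, $y-y^{-1}$ cannot be a nonzero rational multiple of both $\varphi$ and $\varphi^{-1}$. So by Lemma \ref{lem:neighbor}, $\varpi$ divides $y^2+by+1$ and $y^2+cy+1$ for some $b\in\{\pm1\}$ and $c\in\{\pm\varphi,\pm\varphi^{-1}\}$. Again $(b-c)y$ is a unit, a contradiction.
\end{proof}

\begin{lemma}\label{lem:differences}
Assume \textup{(P)}, that $d\ge2$, and that $\sqrt2,\sqrt5\notin K$. Then:
\begin{enumerate}
\item[(a)] $\eps^3\equiv1\pmod\varpi$ for every $\eps\in U^+$.
\item[(b)] If $u,v\in U$ are such that $u^2$ and $v^2$ are distinct and $\delta$-minimal for the same weight $\delta$, then $u-v$ and $u+v$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y^2$ be a neighbor. As $\sqrt2,\sqrt5\notin K$, we have $y-y^{-1}\notin\{\pm1,\pm2\}$. By Lemma \ref{lem:neighbor}, we can choose the sign of $y$ so that $y^2+y+1\in\varpi U^2$. Then $y^3\equiv1\pmod\varpi$, and the claim follows from Lemma \ref{lem:sail}(a).

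(b) Neighbors exist, as $d\ge2$. With $y$ as in (a), the identity
\[
(y^2+y+1)^2=y^2+(y+1)^2+y^2(y+1)^2
\]
and Lemma \ref{lem:level} show that $\ell(\varpi^2)\ge3$.

By symmetry, it suffices to treat $x=u-v$. Suppose that $x$ is not a unit. We have $t_\delta(x^2)+t_\delta((u+v)^2)=4\mu(\delta)$ and $u+v\ne0$, so $t_\delta(x^2)\le3\mu(\delta)$. By Lemma \ref{lem:level}(c), a totally positive associate of $x$ is low. Hence $x$ is an associate of $\varpi$, and $\ell(\varpi^2)\ge3$ forces $t_\delta(x^2)=3\mu(\delta)$. This means that $t_\delta(uv)=-\mu(\delta)/2$, and so $\gamma=u^2+uv+v^2$ is low. By Lemma \ref{lem:nonunit} applied to $v/u$, it is not a unit, and so $\gamma\in\varpi U^2$.

Now $\varpi$ divides $\gamma-x^2=3uv$, so it divides $3$. Therefore it divides the nonzero elements $u+2v=x+3v$ and $2u+v=3u-x$. Applying Lemma \ref{lem:basic}(a) to the identity
\[
4\gamma^3=\bigl((u-v)(u+2v)(2u+v)\bigr)^2+27\bigl(uv(u+v)\bigr)^2,
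\]
we obtain $4\nu(\varpi)^3\ge\nu(\varpi)^6+27$. This is impossible, since $X^2-4X+27>0$ for all real $X$.
\end{proof}

\begin{proposition}\label{prop:P}
Assume \textup{(P)}. Then $K=\Q$, $\Q(\sqrt2)$, $\Q(\sqrt5)$, or $\Q(\rho)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:subfields}, we may assume that $d\ge2$ and $\sqrt2,\sqrt5\notin K$. Lemma \ref{lem:sail}(b) gives units $u_1,\dots,u_d$ whose squares are distinct and $\delta$-minimal for a common $\delta$. Let $\fp$ be a prime ideal containing $\varpi$. By Lemma \ref{lem:differences}, the residues of $u_1^2,\dots,u_d^2$ in the field $\OO/\fp$ are cube roots of unity, and they are pairwise distinct. So $d\le3$.

Put $y=u_1/u_2$. It is irrational, so it generates $K$. By Lemma \ref{lem:differences}(b), $y$ and $y\pm1$ are units, so the minimal polynomial $f$ of $y$ takes values in $\{\pm1\}$ at $0$, $1$, and $-1$. If $d=2$, this gives $f=X^2\pm X-1$, contrary to $\sqrt5\notin K$. So $d=3$, and after changing the sign of $y$ we may write $f=X^3+bX^2+cX-1$. Then $b+c\in\{\pm1\}$ and $b-c\in\{1,3\}$, so $f$ is one of
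\[
X^3+X^2-1,\qquad X^3-X-1,\qquad X^3+X^2-2X-1,\qquad X^3+2X^2-X-1.
\]
The first two have discriminant $-23$, and so they have nonreal roots. The last two are the minimal polynomials of $\rho$ and $\rho^{-1}$.
\end{proof}

\section{\texorpdfstring{The case when $2a$ is a square}{The case when 2a is a square}}\label{sec:half}

In this section we will treat the case that Proposition \ref{prop:reduction} leaves out:
\begin{itemize}
\item[\textbf{(H)}] (V) holds, and $2a=h^2$ with $h\in\OO$.
\end{itemize}
If $Q_0$ is a sum of squares, then every indecomposable is $x^2$ or $x^2/2$, and \cite[Theorem 6.3]{KKOY} already gives $K=\Q(\sqrt3)$. For general $Q_0$, we do not control all indecomposables. The next two lemmas adapt the arguments of \cite[Lemmas 3.5 and 3.6, Proposition 6.2]{KKOY} to our situation.

\begin{lemma}\label{lem:dyadic}
Assume \textup{(H)}. Then there is no prime ideal $\fP$ such that $2$ and $h$ both lie in $\fP^2$.
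\end{lemma}

\begin{proof}
Suppose that $\fP$ is such a prime, and let $S$ be the set of elements of $\OO$ that are squares modulo $\fP^2$. As $2\in\fP^2$, this is a subring. It contains $\fP^2$ and all values of $Q_0$, but no element of valuation $1$ at $\fP$. By universality, every indecomposable outside $S$ is $a$ times a square.

Let $x$ have the least trace in $\OO^+\setminus S$. It is indecomposable, as some summand in a decomposition would lie outside $S$. So $x=aw^2$, and $y=hw\in\fP^2$ satisfies $y^2=2x$. The elements
\[
z_\pm=x\pm y+1=\tfrac12\bigl((y\pm1)^2+1\bigr)
\]
lie in $\OO^+\setminus S$, and the average of their traces is $\Tr(x)+d$.

Suppose that both are decomposable. Each of them is then the sum of an element of $\OO^+\setminus S$ and an element of $\OO^+$. Comparing traces and using Lemma \ref{lem:basic}(a), we see that the second summand is $1$ both times. So $x\pm y\succ0$, whence $x(x-2)=x^2-y^2\succ0$. Then $x\succ2$ is decomposable, which is false.

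So one of $z_\pm$ is indecomposable, and it equals $aw'^2$ for some $w'\in\OO$. Then
\[
a(w'-w)^2\equiv aw'^2-aw^2\equiv1\pmod{\fP^2}.
\]
Hence $a\in S$ and $x=aw^2\in S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:allunits}
Assume \textup{(H)}. Then every low element is a unit.
\end{lemma}

\begin{proof}
Suppose first that $a$ is not a unit, so that $U^+=U^2$. As $\ell(h^2)=2\ell(a)<4$, a totally positive associate of $h$ is low. By Lemma \ref{lem:classes}(c), we get $h\OO=a^k\OO$ and $2\OO=a^{2k-1}\OO$ for some $k\ge1$. Since $a$ is indecomposable, $k\ge2$. Then any prime dividing $a$ contradicts Lemma \ref{lem:dyadic}.

So $a$ is a unit, $|U^+/U^2|=2$, and low elements have even valuation at all primes. For every dyadic prime $\fP$, we have $v_\fP(2)=2v_\fP(h)$, and so $v_\fP(h)=1$ by Lemma \ref{lem:dyadic}. As $\nu(h)=\sqrt2$, it follows that $h$ is not good.

Suppose that there is a low nonunit, and let $\alpha$ be one of least norm. It is an associate of a square $x^2$. If $x$ were good, its totally positive associates would be low nonunits of smaller norm. So $x$ is not good, and $hx$ has a totally positive associate $\beta$. Then $\ell(\beta^2)=2\ell(\alpha)<4$, so $\beta$ is low. Hence $v_\fP(x)$ is odd, and $v_\fP(\alpha)\ge2=v_\fP(2)$, for every dyadic $\fP$. Thus $\alpha\in2\OO^+$ is decomposable, a contradiction.
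\end{proof}

\begin{proposition}\label{prop:H}
Assume \textup{(H)}. Then $K=\Q(\sqrt3)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:allunits}, every vertex is a unit, and $a\in U^+\setminus U^2$. Let $\eps$ be a neighbor. By Lemma \ref{lem:classes}(a), we can write $\eps=y^2/A$ with $A\in\{1,2\}$ and $y\in\OO$, and $y$ is irrational because $\eps$ is. As in \cite[Lemma 3.5]{KKOY}, the elements $z=\eps\pm y+1$ are totally positive nonunits. Indeed, all conjugates of $z$ exceed $1/2$, and $z-1=y(y\pm A)/A\ne0$, so $\N(z)>|\N(z-1)|\ge1$.

Neither of them is low, so $t_\delta(y)=0$ for all $\delta\in W(\eps)$. Lemma \ref{lem:wall} gives $\eps=1+my$ with $m\in\Q^\times$. As $Am^2=(\eps-1)^2/\eps$ is integral, we have $m\in\Z$, and we may take $m>0$ by changing the sign of $y$. Since there are no low nonunits, Lemma \ref{lem:wall} forces $m=1$. So $y^2=Ay+A$, and hence $\eps=\varphi^{\pm2}$ or $\eps=(2+\sqrt3)^{\pm1}$.

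By Lemma \ref{lem:sail}(a), the group $U^+$ has rank at most $2$, and so $d\le3$. As $U^+\ne U^2$, some neighbor is not a square, so $\sqrt3\in K$. Therefore $K=\Q(\sqrt3)$.
\end{proof}

\section{\texorpdfstring{The cubic field of discriminant $49$}{The cubic field of discriminant 49}}\label{sec:cubic}

In this section we will prove Theorem \ref{thm:cubic} and then assemble the proof of Theorem \ref{thm:main}. Until then, $K=\Q(\rho)$, where $\rho^3+\rho^2-2\rho-1=0$. We recall that $\OO=\Z[\rho]$, that the class number is $1$, that $2$ is inert, and that $\zeta_K(-1)=-1/21$. The units $-1$, $\rho$, $1+\rho$ have independent sign vectors, so $U^+=U^2$. Let $K_2$ and $\OO_2$ be the completions at $2$.

Put $\varpi=1+\rho+\rho^2$. It has norm $7$, and $7$ is totally ramified, so $7\in\varpi^3U^2$. As $-7$ is a square in $\Q_2$, the element $-\varpi$ is a square in $\OO_2$. We will use twice that for $b,c\in\OO_2$,
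\begin{equation}\label{eq:mod4}
\text{if $c$ is a unit and $b^2-c^2$ is a square modulo $4$, then $b\equiv c\pmod2$.}
\end{equation}
Indeed, $b^2-c^2\equiv e^2\pmod4$ implies $e\equiv b-c\pmod2$. So $e^2\equiv(b-c)^2\pmod4$, and $2c(b-c)\equiv0\pmod4$.

The following three-square theorem is known, since the genus of $x^2+y^2+z^2$ over $K$ has only one class (see \cite{Pf,Kr}). We include a short proof.

\begin{lemma}\label{lem:three}
If $\alpha\in\OO^+$ and $-\alpha$ is not a square in $K_2$, then $\alpha$ is a sum of three squares of elements of $\OO$.
\end{lemma}

\begin{proof}
The quaternion algebra $D=(-1,-1)_K$ is ramified exactly at $2$ and at the real places. The order $H=\OO i+\OO j+\OO k+\OO\frac{1+i+j+k}2$ has reduced discriminant $2\OO$, so it is maximal. Its elements of reduced norm $1$ form a finite group containing the binary tetrahedral group, and this group is no larger because $\sqrt2,\sqrt5\notin K$. As $U^+=U^2$, we get $[H^\times:U]=12$. By Eichler's mass formula \cite[Chapter 26]{Vo}, the mass of $H$ is
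\[
2^{-2}\,|\zeta_K(-1)|\,(8-1)=\tfrac1{12}.
\]
So $H$ has class number $1$, and all maximal orders of $D$ are conjugate.

By assumption, $K(\sqrt{-\alpha})$ embeds in $D$. The image of $\sqrt{-\alpha}$ lies in a maximal order, which we may take to be $H$. Having trace $0$, it equals $xi+yj+zk$ with $x,y,z\in\OO$, and then $\alpha=x^2+y^2+z^2$.
\end{proof}

\begin{lemma}\label{lem:dominate}
If $\beta\in\OO^+$ is not a sum of three squares of elements of $\OO$, then $\beta\succeq\varpi u^2$ for some $u\in U$.
\end{lemma}

\begin{proof}
Suppose that there is no such $u$. Put $\eta=\rho/(1+\rho)$, so that $\eta^2=\rho^2-\rho$. We use the fundamental domain of Thomas--Vasquez \cite{TV}, made explicit for this field in \cite{KT}: after multiplication by an element of $U^2$, every element of $\OO^+$ is a nonnegative real combination of $1,\rho^2,(1+\rho)^2$ or of $1,\rho^2,\eta^2$. Note that
\begin{equation}\label{eq:sums}
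1+\rho^2+(1+\rho)^2=2\varpi,\qquad1+\rho^2+\eta^2=(\rho^2-\rho-2)^2.
\end{equation}
The second triple is a $\Z$-basis of $\OO$. With respect to the first triple, the coordinates of $\beta$ all lie in $\Z$ or all lie in $\frac12+\Z$, and the latter would give $\beta\succeq\varpi$. So we may write
\[
\beta=n_1u_1^2+n_2u_2^2+n_3u_3^2
\]
with integers $n_1\ge n_2\ge n_3\ge0$, where $\{u_1,u_2,u_3\}$ is $\{1,\rho,1+\rho\}$ or $\{1,\rho,\eta\}$.

Up to inversion, $u_1/u_2$ is $\rho$, $1+\rho$, or $\eta$. In each case, there is a sign for which $u_1\pm u_2\in U$ and $u_1^2\pm u_1u_2+u_2^2\in\varpi U^2$. As $2u_1^2+2u_2^2\succ u_1^2\pm u_1u_2+u_2^2$, we get $n_2\le1$. As $4-\varpi=(1+\rho)^{-2}\succ0$, we also get $n_1\le3$.

If $n_3=1$, then \eqref{eq:sums} shows that either $\beta\succ\varpi$ or $\beta$ is a sum of $n_1\le3$ squares. So $n_3=0$, and the only remaining possibility is $\beta=3u_1^2+u_2^2$. Then $-\beta\equiv u_1^2-u_2^2\pmod4$ with $u_1\not\equiv u_2\pmod2$, so $-\beta$ is not a square in $K_2$ by \eqref{eq:mod4}. This contradicts Lemma \ref{lem:three}.
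\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Suppose that $\beta\in\OO^+$ is not represented by $x^2+y^2+z^2+\varpi w^2$. By Lemma \ref{lem:three}, $-\beta=b^2$ with $b\in\OO_2$. We claim that
\begin{equation}\label{eq:claim}
\beta\equiv\varpi u^2\pmod4\qquad\text{for every $u\in U$ with $\beta\succeq\varpi u^2$.}
\end{equation}
Indeed, $-\varpi u^2=c^2$ for a unit $c$ of $\OO_2$. The element $\beta-\varpi u^2$ is not a sum of three squares, so $b^2-c^2=\varpi u^2-\beta$ is a square in $\OO_2$ by Lemma \ref{lem:three}. Then $b\equiv c\pmod2$ by \eqref{eq:mod4}, and the claim follows.

By Lemma \ref{lem:dominate} and \eqref{eq:claim}, we can write $\beta=\varpi u^2+4\gamma$ with $u\in U$ and $\gamma\in\OO^+$. Here $\gamma$ is not a sum of three squares, so $\gamma\succeq\varpi v^2$ for some $v\in U$, again by Lemma \ref{lem:dominate}. As $4\succ1$ and $4\succ\rho^2$, we may apply \eqref{eq:claim} to both $v$ and $\rho v$. This gives $\rho^2\equiv1\pmod4$, which is false.
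\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication from (c) to (b) follows from Lagrange's four-square theorem, the theorem of Maa\ss{} \cite{Ma}, the examples \eqref{eq:CKR}, and Theorem \ref{thm:cubic}. Clearly (b) implies (a).

Assume (a), that is, (U). If every low element is a square, then (P) holds with $\varpi=2$ by Lemma \ref{lem:classes}(b). Otherwise (V) holds, and Proposition \ref{prop:reduction} shows that (P) or (H) holds. So Propositions \ref{prop:P} and \ref{prop:H} give (c).

Finally, $2+\sqrt2$, $2+\sqrt3$, and $1+\rho+\rho^2$ are nonsquares of norms $2$, $1$, and $7$ in their respective fields, and so they are low. By Lemma \ref{lem:classes}(a), each of them equals $ax^2$ for some $x\in\OO$. As these norms are squarefree, $x$ is a unit.
\end{proof}

\end{document}
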